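# JacSketch without bias correction: importance sampling for SAG and the optimal leading constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gower, Richtárik and Bach proved that JacSketch converges linearly when its gradient estimate is unbiased. With importance sampling they obtained the complexity $n+4\kappa$, where $\kappa$ is the average condition number. We show that the biased method, SAG, converges linearly for every minibatch sampling. With importance sampling its complexity is $\frac32n+\kappa$, and $\frac12(\sqrt n+\sqrt\kappa)^2$ when $\kappa\ge 9n$. This proves the speed-up that Schmidt, Le Roux and Bach predicted for SAG. The leading constant $\frac12$ is asymptotically optimal over all step sizes, probabilities and relaxation parameters of single-sample JacSketch, and no unbiased choice gets below $0.809$. For unbiased JacSketch with general sketches, we reduce the leading constant from $4$ to $1+\varepsilon$.

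## 1. Setting and known results

Let $f=\frac1n\sum_{i=1}^nf_i$ on $\mathbb R^d$. Each $f_i$ is convex and $L_i$-smooth. The average $f$ is $L$-smooth and $\mu$-strongly convex, with minimizer $x^*$. Put
$$\bar L=\tfrac1n\sum_iL_i,\qquad L_{\max}=\max_iL_i,\qquad \kappa=\bar L/\mu,\qquad F(x)=f(x)-f(x^*).$$
Let $G(x)=[\nabla f_1(x),\dots,\nabla f_n(x)]$, and let $\mathbf 1$ be the all-ones vector.

JacSketch [1] fixes a matrix $W\succ0$ and a step size $\alpha>0$. At each iteration it draws an independent copy of a sketch matrix $\mathbf S$ and a scalar $\theta=\theta_{\mathbf S}$. With $\Pi=\mathbf S(\mathbf S^\top W\mathbf S)^\dagger\mathbf S^\top W$, it sets
$$J^{k+1}=J^k+(G(x^k)-J^k)\Pi,\qquad g^k=\tfrac{1-\theta}nJ^k\mathbf 1+\tfrac\theta nJ^{k+1}\mathbf 1,\qquad x^{k+1}=x^k-\alpha g^k.$$
It is *unbiased* if $\mathbb E[\theta\Pi]\mathbf 1=\mathbf 1$. We write $q=\lambda_{\min}(\mathbb E\Pi)$ and assume $q>0$.

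A *minibatch sketch* replaces the columns of $J^k$ indexed by a random set $S\subseteq[n]$ with current gradients. Then $q=\min_ip_i$, where $p_i=\mathbb P(i\in S)$. The sampling is *serial* if $|S|=1$. In that case $\theta=1/p_i$ gives SAGA. We call the biased choice $\theta\equiv1$ SAG, for any sampling.

A method has *complexity* $T$ if $\mathbb E\|x^k-x^*\|^2\le Ce^{-k/T}$ with $C$ independent of $k$. Thus $T$ is the coefficient of $\log(1/\text{accuracy})$, as in [1].

**Unbiased methods.** Theorem 3.6 of [1] gives, for general sketches,
$$T=\max\Big\{\frac{4\mathcal L_1}\mu,\ \frac1q+\frac{4\varrho\mathcal L_2}{q\mu n^2}\Big\}.\tag{1}$$
Here $\mathcal L_1,\mathcal L_2$ are expected smoothness constants and $\varrho$ is the sketch residual; they are recalled in Section 2.2. Theorem 5.2 of [1] gives $n+4\kappa$ for SAGA with importance sampling. Qian, Qu and Richtárik [2] extended this to arbitrary samplings, requiring strong convexity of $f$ only. Morin and Giselsson [3] improved the serial bound to
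$$\frac1{2n}\sum_i\Big(n+\frac{4L_i}\mu+\sqrt{n^2+(4L_i/\mu)^2}\Big).\tag{2}$$
They also give a sharper implicit bound. Both are asymptotic to $4\kappa$ as $\kappa/n\to\infty$. For uniform SAGA with *every* $f_i$ $\mu$-strongly convex, Hu, Seiler and Rantzer [4] obtained the leading term $L_{\max}/\mu$.

**SAG.** Schmidt, Le Roux and Bach [5] proved $T=\max\{8n,16L_{\max}/\mu\}$ for uniform sampling and $\alpha=1/(16L_{\max})$, by a computer-aided argument. They argued heuristically that non-uniform sampling should replace $L_{\max}$ by $\bar L$. The subsequent proofs [6, 1, 2, 3] all use bias correction. The analysis of biased JacSketch is posed as an open problem in [1, Sections 2.5 and 6.3]. To my knowledge, later analyses of SAG, such as [7, 8], give neither a better linear rate nor a dependence on $\bar L$.

## 2. New results

### 2.1 Removing unbiasedness

Call $\ell_1,\dots,\ell_n\ge0$ *admissible* for $S$ if the following holds. For all affine functions $m_i\le f_i/n$, the gaps $D_i=f_i/n-m_i$ satisfy
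$$\mathbb E\Big\|\sum_{i\in S}\nabla D_i(x)\Big\|^2\le2\sum_ip_i\ell_iD_i(x)\qquad\text{for all }x.\tag{3}$$
Admissible constants exist for every sampling (Lemma 5). For serial samplings one can take $\ell_i=L_i/n$.

**Theorem 1.** Run SAG with any sampling with all $p_i>0$, starting from $J^0=G(x^0)$. Let $(\ell_i)$ be admissible. Suppose that $\alpha,\rho>0$ satisfy one of the following:

- **(a)** $p_i\ge\alpha\ell_i+\frac32\rho$ for all $i$, and $\rho\le\alpha\mu$;
- **(b)** $p_i\ge\alpha\ell_i+2\rho$ for all $i$, and $\rho\le(2-\rho/q)\alpha\mu$.

Then
$$\mathbb E\|x^k-x^*\|^2\le4(1+\alpha L/\rho)^2(1-\rho)^k\|x^0-x^*\|^2.$$

In particular, SAG converges linearly whenever $\alpha\ell_i<p_i$ for all $i$. For uniform serial sampling this covers every $\alpha<1/L_{\max}$.

**Corollary 2.** SAG attains the following complexities.

1. Serial sampling with $p_i\propto L_i+\frac32n\mu$ and $\alpha=1/(\bar L+\frac32n\mu)$ gives
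$$T=\tfrac32n+\kappa.$$
2. If $\kappa\ge9n$, an explicit serial sampling and step size give
$$T=\tfrac12(\sqrt n+\sqrt\kappa)^2.$$
3. The serial sampling $\pi_i=\frac1{2n}+\frac{L_i}{2n\bar L}$ used in [6], with $\alpha=1/(2\bar L)$, gives $T=\max\{3n,2\kappa\}$. This requires no knowledge of $\mu$.
4. Partition $[n]$ into blocks $C$ of size $\tau$, and let $\frac1\tau\sum_{i\in C}f_i$ be $L_C$-smooth. Importance sampling of the blocks gives $T=\frac{3n}{2\tau}+\frac{\tau}{n\mu}\sum_CL_C$.
5. Let $1\le\tau\le n$, and include each $i$ independently with probability $\min\{1,\tau\pi_i\}$. Then $\mathbb E|S|\le\tau$, and a suitable step size gives
$$T=\frac{3n+2\kappa}\tau+\Big(1+\tfrac12\ln(n+1)\Big)\frac L\mu.$$

Part 1 beats $n+4\kappa$ when $\kappa>n/6$. By Jensen's inequality, (2) is at least $\frac12(n+4\kappa+\sqrt{n^2+16\kappa^2})$, so part 1 beats (2) when $\kappa\ge0.3n$. Part 2 improves both bounds by a factor tending to $8$ as $\kappa/n\to\infty$. The gain over the known bound for SAG itself can be of order $n$.

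### 2.2 Unbiased JacSketch with general sketches

Write $\|A\|_Q^2=\operatorname{tr}(AQA^\top)$ and $\mathcal B(x,u)=f(x)-f(u)-\langle\nabla f(u),x-u\rangle$. Put
$$H=\mathbb E[\Pi]W^{-1},\qquad \Sigma=\mathbb E\big[(\theta\Pi-I)\mathbf 1\mathbf 1^\top(\theta\Pi-I)^\top\big].$$
Since $W^{1/2}\Pi W^{-1/2}$ is an orthogonal projector, $H$ is symmetric, $H\succeq qW^{-1}$ and $q\le1$.

Choose $\beta\ge0$ with $\Sigma\preceq n^2\beta H$. Suppose that, for all $x,u$,
$$\mathbb E\big\|\tfrac\theta n(G(x)-G(u))\Pi\mathbf 1\big\|^2\le2\mathcal L_1\mathcal B(x,u),\qquad \|G(x)-G(u)\|_H^2\le2\mathcal L_2\mathcal B(x,u).\tag{4}$$
The paper [1] assumes (4) only at $u=x^*$. Under our standing assumptions, its computation of $\mathcal L_1,\mathcal L_2$ in Section 4.4 works for every $u$ with the same constants.

**Theorem 3.** Let the sketch be unbiased and satisfy (4). Put $\mathcal L=\max\{\mathcal L_1,\beta\mathcal L_2\}$. For $0<\varepsilon\le\frac12$, take $\alpha=1/(2(1+\varepsilon)\mathcal L)$ and define
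$$\Phi_k=\|x^k-x^*\|^2+2(1+\varepsilon)\alpha^2\beta\|J^k-G(x^*)\|_{W^{-1}}^2.$$
Then, for every $x^0$ and $J^0$,
$$\mathbb E\Phi_k\le e^{2-k/T}\Phi_0,\qquad T=\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{\mathcal L}\mu+\frac{902}{\varepsilon^4q}.$$

The sketch residual is $\varrho=\lambda_{\max}(W^{1/2}\Sigma W^{1/2})$, so $\beta=\varrho/(qn^2)$ is always allowed. With this choice, (1) is at least $4\mathcal L/\mu$. Theorem 3 therefore improves (1), for the same algorithm, by a factor tending to $4$ as $q\mathcal L/\mu\to\infty$.

Unlike (1), Theorem 3 also captures importance sampling. For serial SAGA take $W=\operatorname{diag}(p_i^2)$. Then $H=\operatorname{diag}(1/p_i)$ and $\Sigma=H-\mathbf 1\mathbf 1^\top$. So we may take $\beta=n^{-2}$ and $\mathcal L=\max_iL_i/(np_i)$. Choosing $p_i=(1-\varepsilon)\frac{L_i}{n\bar L}+\frac\varepsilon n$, with $\varepsilon\to0$ slowly, gives $T=(1+o(1))\kappa$ as $\kappa/n\to\infty$.

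### 2.3 Optimality

**Theorem 4.** Let $n\ge2$, $L_i\ge n\mu$ for all $i$, and $L_{\max}\ge40n\mu$. There is a quadratic problem with these constants, and a starting point with $J^0=G(x^0)$, with the following property. Suppose serial JacSketch has finite complexity $T$ on it, for some fixed $\alpha>0$, probabilities $p_i>0$ and real parameters $\theta_i$. Then
$$\alpha\Big(\bar L-\frac{L_{\max}}n\Big)<\frac1c,\qquad T\ge\frac c2\cdot\frac{\bar L-L_{\max}/n}\mu-9n.$$
Here $c=1$ in general, and $c=(1+\sqrt5)/2$ if the method is unbiased.

Consider the regime of Theorem 4 with $\kappa/n\to\infty$ and $L_{\max}=o(\sum_iL_i)$. The best worst-case complexities are then as follows, up to factors $1+o(1)$.

| Serial method | Previous upper bound | New upper bound | New lower bound |
|---|---|---|---|
| SAGA | $4\kappa$ | $\kappa$ | $0.809\,\kappa$ |
| SAG | $16L_{\max}/\mu$ | $\kappa/2$ | $\kappa/2$ |
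| Best choice of $\theta_i$ | $4\kappa$ | $\kappa/2$ | $\kappa/2$ |

So in this regime SAG is an optimal member of the family, and bias correction makes the worst case strictly slower.

**Scope.** Optimality is claimed within serial JacSketch. Accelerated methods such as [9] lie outside this family and achieve order $n+\sqrt{n\kappa}$. For $\kappa\ll n$, the known SAGA bounds remain better than Corollary 2. The exact SAGA constant in $[0.809,1]$ is left open.

## 3. Proof of Theorem 1

Lyapunov functions that combine the iterate, the aggregated gradient and the objective go back to [5]. Gaps of stored tangents appear in the analysis of SAGA [10]. The key here is to weight the $i$th gap by $p_i$. In the notation below, (8) and (9) show that the energy $V+\sum_ip_iD_i$ decreases in expectation whenever $\alpha\ell_i\le p_i$, however non-uniform the sampling is.

### Step 1: one-step relations

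Let $m_i$ be the affine tangent of $f_i/n$ at the point where column $i$ was last evaluated. The state at time $k$ consists of $x=x^k$ and the tangents *after* the refresh of iteration $k$. Put $m=\sum_im_i$ and $v=\nabla m=g^k$.

A transition moves to $x^+=x-\alpha v$, draws a fresh $S$, and replaces $m_i$ by the tangent at $x^+$ for $i\in S$. A superscript $+$ denotes the new state. Expectations are conditional on the current state. Define
$$X=\frac{\|x-x^*\|^2}{2\alpha},\qquad V=\frac\alpha2\|v\|^2,\qquad M=m(x)-f(x^*).$$
Using the current gap functions $D_i(\cdot)=f_i/n-m_i\ge0$, abbreviate
$$D_i=D_i(x),\qquad D_i'=D_i(x^+),\qquad Z_i=D_i(x^*),$$
and put $D=\sum_iD_i$, $Z=\sum_iZ_i$ and $\sigma=\alpha\mu$. Then
$$M+D=F(x)\ge\sigma X,\qquad M+Z=\langle v,x-x^*\rangle.\tag{5}$$

The following relations hold:
$$X^+=X-M-Z+V,\tag{6}$$
$$\mathbb EM^+=M-2V+\sum_ip_iD_i',\tag{7}$$
$$\mathbb EV^+\le V+\sum_ip_iD_i-\sum_ip_i(1-\alpha\ell_i)D_i',\tag{8}$$
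$$\mathbb ED_i^+=(1-p_i)D_i',\tag{9}$$
$$\mathbb EZ_i^+=(1-p_i)Z_i+p_iB_i,\qquad B_i\ge0,\qquad \sum_iB_i\ge\sigma X^+.\tag{10}$$

Equation (6) follows by expanding the square and using (5). For (7) and (9), note that $m(x^+)=m(x)-2V$, and that refreshing $i$ raises $m_i(x^+)$ by $D_i'$.

In (10), $B_i=\frac1n[f_i(x^*)-f_i(x^+)-\langle\nabla f_i(x^+),x^*-x^+\rangle]$. The two inequalities are convexity of $f_i$ and strong convexity of $f$.

For (8), put $\delta_i=\nabla D_i(x^+)$, so that $v^+=v+\sum_{i\in S}\delta_i$. Then
$$\mathbb EV^+=V+\sum_ip_i\langle\delta_i,x-x^+\rangle+\frac\alpha2\,\mathbb E\Big\|\sum_{i\in S}\delta_i\Big\|^2.$$
Convexity gives $\langle\delta_i,x-x^+\rangle\le D_i-D_i'$. By (3), the last term is at most $\alpha\sum_ip_i\ell_iD_i'$.

### Step 2: contraction

Put $t=1$ in case (a), and $t=\rho/q\le\frac12$ in case (b). In both cases
$$\rho\le t\le1,\qquad \rho\le(2-t)\sigma,\qquad \rho\le\tfrac23.$$
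Let $\gamma=1-\rho$, and set
$$a=\frac t\rho,\qquad b=\frac{2t-\rho}{\rho^2},\qquad c_i=\frac1{p_i-\rho},\qquad d_i=\frac{bp_i+1-t}\gamma.$$
Define
$$U=\Big(1+\frac\sigma\gamma\Big)X-\sum_ic_iZ_i,\qquad \Psi=U+aM+bV+\sum_id_iD_i.$$

We have $c_i(1-p_i)=\gamma c_i-1$ and $c_ip_i\ge1/\gamma$. Applying (10), then (6), then (5), we get
$$\begin{aligned}\mathbb EU^+&\le X^++Z-\gamma\sum_ic_iZ_i\\&=\gamma U+(\rho-\sigma)X-M+V\\&\le\gamma U-tM+(1-t)D+V.\end{aligned}$$
The last line uses $(\rho-\sigma)X\le(1-t)\sigma X\le(1-t)(M+D)$.

Add (7), (8) and (9) with weights $a$, $b$ and $d_i$. In the resulting bound for $\mathbb E\Psi^+-\gamma\Psi$, the coefficients of $M$, $V$ and $D_i$ are
$$-t+a\rho=0,\qquad 1-2a+b\rho=0,\qquad 1-t+bp_i-\gamma d_i=0.$$
The coefficient of $D_i'$ is $ap_i-bp_i(1-\alpha\ell_i)+d_i(1-p_i)=bp_ir_i$, where
$$r_i=\alpha\ell_i-\frac{p_i-\rho}\gamma+\frac\rho{2t-\rho}\Big(t+\frac{1-t}\gamma\cdot\frac{\rho(1-p_i)}{p_i}\Big).$$

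In case (a), the last term equals $\rho/(2-\rho)\le\rho/(2\gamma)$. Hence $\gamma r_i\le\alpha\ell_i-p_i+\frac32\rho\le0$.

In case (b), we have $1-t\le\gamma$ and $\rho(1-p_i)/p_i\le t-\rho$. So the last term is at most $\rho$, and $\gamma r_i\le\alpha\ell_i-p_i+2\rho\le0$.

Since $D_i'\ge0$, in both cases
$$\mathbb E\Psi^+\le\gamma\Psi.\tag{11}$$

### Step 3: $\Psi\ge X/2$

Put $c=1/(q-\rho)=\max_ic_i$ and $z=c\rho$. We first check that
$$2t-\rho\ge\gamma z.\tag{12}$$
In case (a) this follows from $z\le2$. In case (b) we have $z=t/(1-t)\le1$, and
$$(2t-\rho)(1-t)-\gamma t=(1-2t)(t-\rho)\ge0.$$

By (12), $d_i\ge bq/\gamma\ge cq/\rho=1/\rho+c\ge a+c$. By (5) and Cauchy–Schwarz,
$$-\sum_ic_iZ_i\ge-cZ\ge cM-2c\sqrt{XV}.$$
Also $bV-2c\sqrt{XV}\ge-c^2X/b$. Therefore
$$\Psi\ge\Big(1+\frac\sigma\gamma-\frac{c^2}b\Big)X+(a+c)(M+D)\ge KX,\qquad K=1+\frac\sigma\gamma-\frac{z^2}{2t-\rho}+\frac{t+z}{2-t},$$
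where we used $M+D\ge\sigma X\ge\rho X/(2-t)$.

In case (a), $K\ge2+z-\frac34z^2\ge1$, because $0\le z\le2$.

In case (b), $(t+z)/(2-t)=z$. Using (12), $z\le1$, $\sigma\ge\rho/2$ and $\rho\le\frac12$,
$$K\ge1+\frac{\sigma-z\rho}\gamma\ge1-\frac\rho{2\gamma}\ge\frac12.$$

### Step 4: the initial value

At time $0$ all tangents are taken at $x^0$. So $D_i=0$, $M=F(x^0)\le\alpha LX$ and $V\le\alpha^2L^2X$. Put $\omega=\alpha L/\rho$. Since $\gamma\ge\rho/2$, we have $\sigma/\gamma\le2\omega$. Hence
$$\Psi_0\le(1+3\omega+2\omega^2)X_0\le2(1+\omega)^2X_0.$$
Together with (11) and Step 3, this proves the theorem. ∎

## 4. Admissible constants and proof of Corollary 2

**Lemma 5.**

1. Let $\frac1n\sum_{i\in C}f_i$ be $\Lambda_C$-smooth for each $C\subseteq[n]$. For any sampling, $\ell_i=\mathbb E[\Lambda_S\mid i\in S]$ is admissible.
2. If the events $\{i\in S\}$ are independent, then $\ell_i=(1-p_i)L_i/n+p_i\tilde L$ is admissible, where $\tilde L=L\big(1+\frac12\ln(p_{\max}/q)\big)$ and $p_{\max}=\max_ip_i$.

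*Proof.* A nonnegative $\Lambda$-smooth function $\phi$ satisfies $\|\nabla\phi\|^2\le2\Lambda\phi$. Apply this to $\sum_{i\in S}D_i$ and take expectations to get part 1.

For part 2, put $\delta_i=\nabla D_i(x)$ and $w=\sum_ip_i\delta_i$. By independence,
$$\mathbb E\Big\|\sum_{i\in S}\delta_i\Big\|^2=\sum_ip_i(1-p_i)\|\delta_i\|^2+\|w\|^2.$$
Since $\|\delta_i\|^2\le2(L_i/n)D_i(x)$, it suffices to show $\|w\|^2\le2\tilde L\sum_ip_i^2D_i(x)$.

Let $h=w/\tilde L$ and $\psi_i(r)=D_i(x-rh)\ge0$. Each $\psi_i'$ is Lipschitz. Almost everywhere, $\psi_i''\ge0$ and $\sum_i\psi_i''\le L\|h\|^2$. Taylor's formula gives
$$0\le p_i^2\psi_i(1/p_i)=p_i^2D_i(x)-p_i\langle\delta_i,h\rangle+\int_0^\infty p_i(1-p_ir)_+\psi_i''(r)\,dr.$$
Splitting the integral at $r=1/(2p_{\max})$ and $r=1/(2q)$ gives
$$\int_0^\infty\max_{q\le p\le p_{\max}}p(1-pr)_+\,dr=\frac38+\frac14\ln\frac{p_{\max}}q+\frac18=\frac{\tilde L}{2L}.$$
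Summing over $i$ yields $\langle w,h\rangle\le\sum_ip_i^2D_i(x)+\frac{\tilde L}2\|h\|^2$, which is the required bound. ∎

*Proof of Corollary 2.* Theorem 1(a), with $\rho=\alpha\mu=1/T$, gives the complexity
$$T=\max_i\frac1{p_i}\Big(\frac32+\frac{\ell_i}\mu\Big).\tag{13}$$
Part 1 follows with $\ell_i=L_i/n$. Part 4 follows with $\ell_i=\tau L_C/n$ for $i\in C$, and block probabilities proportional to $\tau L_C/n+\frac32\mu$.

For part 5, use (13) and Lemma 5(2). Here $q\ge\tau/(2n)$, $p_{\max}/q\le n+1$ and $(1-p_i)L_i/(np_i)\le2\bar L/\tau$.

For part 3, $\pi_i-\alpha L_i/n=1/(2n)$. So (a) holds with $\rho=\min\{1/(3n),1/(2\kappa)\}$.

For part 2, let $s=\frac12(1+\sqrt{\kappa/n})\ge2$ and choose
$$\frac1\rho=sn+\frac{s\kappa}{2s-1}=\frac12(\sqrt n+\sqrt\kappa)^2,\qquad \alpha=\frac\rho{(2-1/s)\mu},\qquad p_i=\frac{\alpha L_i}n+s\rho.$$
The $p_i$ sum to $1$, and $\rho/q\le1/s$. So (b) holds. ∎

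## 5. Proof of Theorem 3

The standard Lyapunov argument gives only a weak rate at this step size. We use it to find a time at which the state is well behaved, and show that from then on the method tracks a gradient descent trajectory.

Put $w=2+2\varepsilon\le4$, so that $\alpha\mathcal L=1/w$. Write
$$\Delta(x,u)=\langle\nabla f(x)-\nabla f(u),x-u\rangle=\mathcal B(x,u)+\mathcal B(u,x),$$
$$N(A)=\alpha^2\beta\|A\|_{W^{-1}}^2,\qquad N_H(A)=\alpha^2\beta\|A\|_H^2\ge qN(A).$$
By symmetry, (4) also holds with $\Delta$ in place of $2\mathcal B$. Consequently
$$N(G(x)-G(u))\le\frac\alpha q\min\Big\{\mathcal B(x,u),\ \frac12\Delta(x,u)\Big\}.\tag{14}$$
Unbiasedness and Jensen's inequality give $\|\nabla f(x)-\nabla f(u)\|^2\le\mathcal L\Delta(x,u)$. In particular, $f$ is $\mathcal L$-smooth.

Consider gradient descent, $u^{k+1}=u^k-\alpha\nabla f(u^k)$. Since $\alpha\mathcal L\le\frac12$, it is standard that $F(u^k)$ is nonincreasing and that $\|u^{k+1}-x^*\|\le(1-\alpha\mu)\|u^k-x^*\|$. Expanding the square also gives
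$$\|\nabla f(u^k)\|^2-\|\nabla f(u^{k+1})\|^2\ge\Big(\frac2\alpha-\mathcal L\Big)\Delta(u^{k+1},u^k)\ge\frac1\alpha\Delta(u^{k+1},u^k).\tag{15}$$

### Step 1: one step against a moving reference

This step is the computation of [1, Section 3.5], with $x^*$ replaced by $u^k$. Let $\mathbb E_k$ condition on the history up to $(x^k,J^k)$, and assume that this history determines $u^k$. Put $R=J^k-G(u^k)$ and $\Delta_k=\Delta(x^k,u^k)$. Then
$$g^k-\nabla f(u^k)=\tfrac\theta n(G(x^k)-G(u^k))\Pi\mathbf 1-\tfrac1nR(\theta\Pi-I)\mathbf 1.$$
Using unbiasedness, $\|y+y'\|^2\le2\|y\|^2+2\|y'\|^2$, (4) and $\Sigma\preceq n^2\beta H$, we get
$$\mathbb E_k\|x^{k+1}-u^{k+1}\|^2\le\|x^k-u^k\|^2-2\alpha\Delta_k+2\alpha^2\mathcal L\Delta_k+2N_H(R).$$

Next, $J^{k+1}-G(u^k)=R(I-\Pi)+(G(x^k)-G(u^k))\Pi$. Since $\Pi W^{-1}\Pi^\top=\Pi W^{-1}=W^{-1}\Pi^\top$, the two summands are orthogonal for $\|\cdot\|_{W^{-1}}$, and
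$$\mathbb E_kN(J^{k+1}-G(u^k))\le N(R)-N_H(R)+\alpha^2\mathcal L\Delta_k.$$
Therefore, for any $w'\ge2$,
$$\begin{aligned}&\mathbb E_k\big[\|x^{k+1}-u^{k+1}\|^2+w'N(J^{k+1}-G(u^k))\big]\\&\qquad\le\|x^k-u^k\|^2+\big(w'-(w'-2)q\big)N(R)-\alpha\,\frac{2+4\varepsilon-w'}w\,\Delta_k.\end{aligned}\tag{16}$$

### Step 2: dissipation

Put $\varphi_k=\mathbb E\Phi_k$ and $Y_k=\frac\alpha qF(x^k)+N(J^k-G(x^*))$. Apply (16) with $u^k\equiv x^*$ and $w'=w$. Since $\Delta(x,x^*)\ge F(x)$,
$$\varphi_k-\varphi_{k+1}\ge\frac{\varepsilon q}2\,\mathbb EY_k\ge0.\tag{17}$$

### Step 3: tracking

Fix $j$. Start gradient descent at time $j$ from
$$u^j=\arg\min_u\Big\{f(u)+\frac q{2\alpha}\|u-x^j\|^2\Big\}.$$
The definition and its optimality condition give
$$F(u^j)\le F(x^j),\qquad \frac{\alpha^2}{q^2}\|\nabla f(u^j)\|^2=\|x^j-u^j\|^2\le2Y_j.$$
The proximal map is nonexpansive and fixes $x^*$, so $\|u^j-x^*\|\le\|x^j-x^*\|$. By (14), for all $k\ge j$,
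$$N(G(u^k)-G(x^*))\le\tfrac\alpha qF(x^j).\tag{18}$$

Let $P_k=\|x^k-u^k\|^2+wN(J^k-G(u^k))$. By (18), $N(J^j-G(u^j))\le2Y_j$, so $P_j\le10Y_j$.

Take $w'=w(1+\varepsilon q/2)$. Then $w'\le2+4\varepsilon$ and $w'-(w'-2)q\le w$. Young's inequality gives
$$wN(J^{k+1}-G(u^{k+1}))\le w'N(J^{k+1}-G(u^k))+\frac{12}{\varepsilon q}N(G(u^{k+1})-G(u^k)).$$
Combining this with (16), (14) and (15),
$$\mathbb E_kP_{k+1}\le P_k+\frac{6\alpha^2}{\varepsilon q^2}\big(\|\nabla f(u^k)\|^2-\|\nabla f(u^{k+1})\|^2\big).$$
Telescoping gives $\mathbb E_jP_k\le10Y_j+12Y_j/\varepsilon\le22Y_j/\varepsilon$ for all $k\ge j$.

The triangle inequality and (18) give $\sqrt{\Phi_k}\le\sqrt{P_k}+\|u^k-x^*\|+2\sqrt{Y_j}$. By Minkowski's inequality, for every $m\ge0$,
$$\sqrt{\varphi_{j+m}}\le e^{-\alpha\mu m}\sqrt{\varphi_j}+7\sqrt{\mathbb EY_j/\varepsilon}.\tag{19}$$

### Step 4: choosing the starting time

Let $m=\lceil1/(\alpha\mu)\rceil$ and $h=\lceil900/(\varepsilon^4q)\rceil$. Given $k$, (17) provides $j\in\{k,\dots,k+h-1\}$ with $\mathbb EY_j\le2\varphi_k/(\varepsilon qh)$. By (19) and monotonicity of $\varphi$,
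$$\sqrt{\varphi_{k+h+m}}\le\big(e^{-1}+\varepsilon/3\big)\sqrt{\varphi_k}\le e^{-(1-\varepsilon)}\sqrt{\varphi_k}.$$
Hence $\varphi_k\le\exp\big(2-2(1-\varepsilon)k/(h+m)\big)\varphi_0$. Finally, $(h+m)/(2(1-\varepsilon))\le T$. ∎

## 6. Proof of Theorem 4

Assume $L_1=L_{\max}$. On $\mathbb R^{n+1}$, with coordinates $x_0,\dots,x_n$, take
$$f_1(x)=\frac{L_1}2x_1^2+\frac{n\mu}2x_0^2,\qquad f_i(x)=\frac{L_i}2x_i^2\quad(i\ge2).$$
These functions have the required constants, and $x^*=0$. Start with all coordinates equal to $1$.

Let $\xi_k$ be a coordinate belonging to $f_i$, and let $y_k$ be its value when $i$ was last sampled, with $y_0=1$. Let $I_k$ be the indicator that $i$ is sampled at iteration $k$. Then
$$\xi_{k+1}=\xi_k-h\big(y_k+\theta_iI_k(\xi_k-y_k)\big),\qquad y_{k+1}=y_k+I_k(\xi_k-y_k).\tag{20}$$
Here $h=h_i=\alpha L_i/n$ for the coordinate $x_i$, and $h=h_0=\alpha\mu$ for $x_0$.

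### The coordinates $x_1,\dots,x_n$ limit the step size

Fix $i\ge1$. Put $p=p_i\in(0,1)$, $h=h_i$, $a=h/p$ and $b=h(\theta_i-1)$.

Let $k_0<k_1<\cdots$ be the times at which $i$ is sampled. Put $\phi_m=\xi_{k_m}$ and $\phi_{-1}=1$. By (20), $\phi_0=1-hk_0$ and
$$\phi_{m+1}=(1-a-b)\phi_m+b\phi_{m-1}+\zeta_{m+1},\qquad \zeta_{m+1}=\big(a-h(k_{m+1}-k_m)\big)\phi_m.$$
Set $\zeta_0=\phi_0-\mathbb E\phi_0$ and $s^2=a^2(1-p)>0$. The waiting times are independent and geometric. So the $\zeta_m$ are martingale differences, with $\mathbb E\zeta_0^2=s^2$ and $\mathbb E\zeta_{m+1}^2=s^2\mathbb E\phi_m^2$.

Define $\psi_m$ by $\sum_m\psi_mz^m=(1-(1-a-b)z-bz^2)^{-1}$. Then
$$\phi_m-\mathbb E\phi_m=\sum_{j=0}^m\psi_{m-j}\zeta_j.$$
Finite complexity implies that $A=\sum_{m\ge0}\mathbb E\phi_m^2=p\sum_k\mathbb E\xi_k^2$ is finite. Summing variances gives
$$A\ge s^2(1+A)\sum_m\psi_m^2,\qquad\text{so}\qquad s^2\sum_m\psi_m^2<1.$$

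We now use the standard stability conditions and variance formula for a second-order autoregression. Square summability of $(\psi_m)$ forces $|b|<1$ and $a<2(1-b)$, and then
$$\sum_m\psi_m^2=\frac{1-b}{(1+b)\,a\,(2-2b-a)}.$$
The inequality $s^2\sum_m\psi_m^2<1$ becomes
$$a\big[(1-p)(1-b)+1+b\big]<2(1-b^2).$$
The bracket is at least $2(1-p)$. Hence $a(1-p)<1-b^2\le1$.

In the unbiased case $\theta_i=1/p$, so $b=a(1-p)$. Then $b<1-b^2$, which gives $a(1-p)<(\sqrt5-1)/2$.

In both cases $c\,h_i(1-p_i)<p_i$. Thus $p_i>ch_i/(1+ch_i)\ge ch_i/(1+ch_1)$. Summing over $i$ gives
$$c\,\alpha\,(\bar L-L_{\max}/n)<1.\tag{21}$$

### The coordinate $x_0$ is then slow

Let $p,\theta,a,b$ refer to $i=1$. Put $\eta=h_0/h_1=n\mu/L_{\max}\le\frac1{40}$. The stability conditions give
$$h_0/p=\eta a<4\eta,\qquad h_0\theta=\eta(b+h_1)>-\eta.$$
For the coordinate $x_0$, the vector $(\mathbb E\xi_k,\mathbb Ey_k)^\top$ evolves by the matrix
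$$Q=\begin{pmatrix}1-h_0p\theta&-h_0(1-p\theta)\\ p&1-p\end{pmatrix}.$$
The number $1-h_0z$ is an eigenvalue of $Q$ exactly when
$$\chi(z):=(1+h_0\theta)z-(h_0/p)z^2-1=0.$$
We have $\chi(0)<0$ and
$$\chi(1+10\eta)\ge\eta\big(9-10\eta-4(1+10\eta)^2\big)>0.$$
So $Q$ has an eigenvalue $1-\lambda$ with $0<\lambda\le\alpha\mu(1+10\eta)<p$.

Suppose that $|\mathbb E\xi_k|=O(r^k)$ for some $r<1-\lambda$. We may assume $r>1-p$. The second row of $Q$ then gives $|\mathbb Ey_k|=O(r^k)$. The vectors $(1,1)^\top$ and $Q(1,1)^\top=(1-h_0,1)^\top$ span $\mathbb R^2$, so $\|Q^k\|=O(r^k)$. This contradicts the existence of the eigenvalue $1-\lambda$.

Since $|\mathbb E\xi_k|=O(e^{-k/(2T)})$, we conclude that $e^{-1/(2T)}\ge1-\lambda$. Using $-\ln(1-\lambda)\le\lambda/(1-\lambda)$ and (21),
$$T\ge\frac1{2\lambda}-\frac12\ge\frac{c(\bar L-L_{\max}/n)}{2\mu}(1-10\eta)-\frac12\ge\frac{c(\bar L-L_{\max}/n)}{2\mu}-5cn-\frac12.$$
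Finally, $5cn+\frac12\le9n$. ∎
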